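\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\odd}{odd}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\SCM}{\textsf{SCM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\title{$\NP$-hardness of multiplication by a single constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-bit integer $N$ and a bound $s$, can a variable be multiplied by $N$ with at most $s$ additions and subtractions, if shifts are free? We show that this problem is $\NP$-complete under randomized reductions with one-sided error. Moreover, the minimal number of operations has no polynomial-time approximation scheme unless $\NP=\ZPP$. The result holds for any bound between $n$ and $n^{1+o(1)}$ on the size of the shifts, with or without subtractions and right shifts. Earlier hardness proofs needed several constants at once.
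\end{abstract}

\section{Introduction}

A \emph{program} of length $s$ is a list $v_0=1,v_1,\dots,v_s$ in which every later term has the form
\[
v_i=\pm 2^{a}v_j\pm 2^{b}v_k \qquad (j,k<i,\quad a,b\in\Z).
\]
The program \emph{computes} $v_s$, and the integers $|a|,|b|$ are its \emph{shifts}. Started from an input $z$ instead of $1$, the same steps produce $v_sz$ with $s$ adders. For example, the program $1,\ 5=1+4\cdot1,\ 45=5+8\cdot5$ multiplies by $45$ with two adders. We call a program \emph{elementary} if all its steps have the form $v_i=v_j+2^av_k$ with $a\ge1$.

Short programs are used by compilers and in the design of digital filters, and they have been studied for forty years. Heuristics were given by Bernstein~\cite{Bernstein}, Lef\`evre~\cite{Lefevre}, and Voronenko and P\"uschel~\cite{VP}. Exact methods, such as those of Dempster and Macleod~\cite{DM} and Thong and Nicolici~\cite{TN}, rely on exhaustive search. Every $n$-bit integer has a program of length $O(n/\log n)$; see~\cite{DIZ}. In the exact methods the intermediate values are usually odd integers with at most $n+O(1)$ bits, so the shifts are at most $n+O(1)$.

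\begin{definition}
The \emph{single constant multiplication problem} (\SCM) is specified as follows.

\smallskip
\noindent\textbf{Input.} An odd positive integer $N$ with $n$ binary digits, and a natural number $s$.

\noindent\textbf{Output.} \texttt{YES} if $N$ is computed by a program of length at most $s$ with shifts at most $2n$, and \texttt{NO} otherwise.
\end{definition}

This problem has long been believed to be intractable~\cite{Lefevre,DIZ}. It is sometimes described as $\NP$-complete, with a reference to Cappello and Steiglitz~\cite{CS}. To our knowledge, however, all published reductions concern problems with several outputs. Downey, Leong and Sethi~\cite{DLS} treated the computation of a set of integers when doublings are charged. Matsuura and Nagoya~\cite{MN} treated a set of integers with free shifts, and Boyar, Matthews and Peralta~\cite{BMP} a set of linear forms. Most recently, Fiege, Cantaloube, Lange and Solnon~\cite{FCLS} proved five $\NP$-completeness results for shift-and-add problems, including multiplication by a constant matrix. In the several-output setting, each output must be the value of some step, and this gives a lower bound to start from. With a single output, no intermediate value is prescribed. Two questions remain.
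\begin{enumerate}
\item Is a single constant already hard?
\item If so, can the optimum be approximated to any fixed relative accuracy?
\end{enumerate}

We answer both by following a strategy that Pilatte~\cite{Pilatte} used for a problem in graph drawing. He places his data at powers of a fixed base with generic exponents. A numerical equation between these data then forces an identity between polynomials, and unique factorization turns this identity into combinatorial information. Our results are as follows.
\begin{itemize}
\item \textbf{Section~\ref{sec:hard}.} \SCM\ is $\NP$-complete under randomized reductions, and it is hard to approximate within some factor $1+\eta$ (Theorem~\ref{thm:main}). The reduction separates integers with a short elementary program from integers with no short program whose shifts are at most $n^{1+\eta}$. It therefore covers all the intermediate models at once. The role of Pilatte's slope-generic sets is played by \emph{shift-generic integers} (Definition~\ref{def:generic}).
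\item \textbf{Section~\ref{sec:structure}.} A nearly optimal program for a shift-generic integer must factor most of the constants embedded in it, using only few different factors (Lemma~\ref{lem:key}). This holds whatever carries and cancellations occur in the program.
\end{itemize}

We leave two cases open. We do not obtain a deterministic reduction, and we do not treat programs that use subtractions or right shifts together with shifts larger than $n^{1+\eta}$.

\section{Notations and terminology}

Logarithms are in base $2$. We write $\nu$ for the $2$-adic valuation on $\Z[1/2]$, with $\nu(0)=\infty$, and $\odd(y)=y/2^{\nu(y)}$ for $y\ne0$. The congruence $y\equiv y'\pmod{2^a}$ means that $\nu(y-y')\ge a$. We will often use that, in a sum which is zero but has a nonzero term, the least valuation of a term occurs at least twice.

For a positive integer $d$, let $d^\circ$ be its largest divisor prime to $3$. For a prime $p\ge5$, let $Q_p=(2^p+1)/3$.

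\begin{fact}\label{fact:Q}
The integers $Q_p$ are greater than $1$, prime to $3$, and pairwise coprime.
\end{fact}

Indeed, $\gcd(2^p+1,2^{p'}+1)=3$ for distinct odd primes, and $9$ divides $2^p+1$ only if $p\equiv3\pmod6$.

We write $K(y\mid z)$ for prefix Kolmogorov complexity~\cite{LV}. We only use that fewer than $2^a$ objects have complexity less than $a$, and that descriptions can be concatenated. A \emph{cover} of a hypergraph is a set of vertices meeting every edge.

\section{$\NP$-hardness of the \SCM\ problem}\label{sec:hard}

Section~\ref{sec:motivation} is informal. Section~\ref{sec:generic} defines shift-generic integers and states their main property, from which the theorem is deduced in Section~\ref{sec:proof}.

\subsection{Motivation}\label{sec:motivation}

Suppose that we want to compute $\sum_k\gamma_k2^{b_k}$, where the $\gamma_k$ are given constants and the exponents $b_k$ are large and unrelated. Each $b_k$ costs one addition, and the question is how much we pay for the constants. If $\gamma_k=d_kd_k'$, we can compute the $d_k$ first, add up the terms $d_k2^{b_k}$ that have the same $d'_k$, and multiply each sum by $d_k'$. This is efficient when few different factors occur. Choosing the factorizations is a covering problem.

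The difficulty is to show that no program does much better. In~\cite{Pilatte}, the equation to be analysed has a bounded number of terms, and a Sidon sequence of bounded order makes the exponents generic enough. A program of length $s$ expands into as many as $2^s$ terms, which may cancel. We therefore choose the exponents at random. A nearly optimal program must then spend almost all of its shifts on storing them, so only a few of its shifts can be deduced from the others. We will show that each unexpected cancellation allows us to deduce a shift.

One obstacle remains. In a Horner scheme, changing one shift moves many terms at once, so the shifts do not match the terms one by one. To prevent this, we multiply each term by a product of several random factors $1+2^c$. For most terms, one of these factors is then controlled by a shift that affects nothing else. We treat these shifts as indeterminates and obtain a polynomial identity.

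Several tools are borrowed. Counting programs by their shifts is the usual source of lower bounds for this problem~\cite{Lefevre}, and we phrase it in terms of incompressibility~\cite{LV}. Ties between terms of least valuation are handled in the spirit of the isolation lemma~\cite{MVV}. Reversing a program is the transposition principle (see~\cite{KP}). Random padding combined with set cover was used for multi-output Boolean circuits by Ilango, Loff and Oliveira~\cite{ILO}.

\subsection{Shift-generic integers}\label{sec:generic}

Fix integers $T\ge2$ and $A\ge3$. Let $m$ be large, and let $\gamma_1,\dots,\gamma_m$ be odd positive integers less than $2^{m^2}$, not necessarily distinct. Put
\[
L=m^A,\qquad \Theta=2^{T+4}L,\qquad M=(T+1)m .
\]
For $1\le k\le m$ and $1\le l\le T$, choose independently an integer $b_k\in[k\Theta,k\Theta+L)$ and a prime $c_{k,l}\in(2^{l-1}L,2^lL]$. Each choice is uniform in a fixed set of at least $L/m$ admissible values. Such sets exist by Chebyshev's estimate, and we may take their sizes to be powers of two. Define
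\begin{equation}\label{eq:N}
N=1+\sum_{k=1}^m\gamma_k\,2^{b_k}\prod_{l=1}^T\bigl(1+2^{c_{k,l}}\bigr).
\end{equation}
The $k$th summand is called \emph{block} $k$. Its odd part is less than $2^{2^{T+1}L}$, and $N$ has at most $(m+1)\Theta$ bits.

The \emph{positions} of block $k$ are $b_k$ and the $T$ \emph{inner positions} $b_k+c_{k,l}$. There are $M$ positions in total. For a position $p$, let $N_{<p}$ be the integer obtained from~\eqref{eq:N} by omitting the blocks and factors that correspond to positions $\ge p$. It depends only on the positions below $p$, and
\begin{equation}\label{eq:next}
\nu(N-N_{<p})=p .
\end{equation}
In particular, $N$ determines all the positions.

From now on, all descriptions are given $T$, $A$ and $\gamma_1,\dots,\gamma_m$ for free.

\begin{definition}\label{def:generic}
The integer $N$ is \emph{shift-generic} if $K(N)\ge M\log(L/m)-2$.
\end{definition}

Since $N$ is uniform in a set of at least $(L/m)^M$ integers, it is shift-generic with probability at least $3/4$.

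\begin{lemma}\label{lem:key}
For every $T\ge2$ there is $\delta>0$ with the following property. Let $0<\varepsilon\le\delta$, let $A$ be large enough in terms of $T$ and $\varepsilon$, and let $m$ be large enough in terms of $T$, $\varepsilon$ and $A$. Suppose that $N$ is shift-generic and is computed by a program of length at most $M+t$ with shifts at most $m^2L$, where $0\le t\le\delta m$.

Then there is a set $\cD$ of at most $2(t+\varepsilon m+1)$ positive integers such that, for all but at most $3m/T$ indices $k$, the integer $\gamma_k^\circ$ is a product of two (possibly equal) elements of $\cD$.
\end{lemma}

The proof occupies Section~\ref{sec:structure}.

\subsection{Proof of $\NP$-hardness}\label{sec:proof}

We start from a standard gap version of set cover. The construction goes back to Lund and Yannakakis~\cite{LY}, and we recall it because we need control on the number of edges.

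\begin{lemma}\label{lem:cover}
There are integers $r\ge2$ and $\Delta\ge1$ for which the following is $\NP$-hard. Given an integer $\tau$ and an $r$-uniform hypergraph with exactly $\Delta\tau$ distinct edges, distinguish the case where it has a cover of size at most $\tau$ from the case where it has none of size at most $12\tau$.
\end{lemma}

\begin{proof}
We use the following consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz,Feige}. There are an integer $D$ and a finite set $\Sigma$ for which it is $\NP$-hard to distinguish the two cases below. The input is a $D$-regular bipartite graph with a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $uv$, and a labelling $\ell$ satisfies $uv$ if $\pi_{uv}(\ell(u))=\ell(v)$. In the first case some labelling satisfies all edges. In the second, every labelling satisfies less than a fraction $1/1152$ of them. (The usual statement gives a biregular graph. Replacing each vertex by as many copies as its degree makes it regular and preserves the optimum.)

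Let $\tau$ be the number of vertices of this graph. For each edge $uv$ and each $\Omega\subseteq\Sigma$, form the nonempty set
\[
\{(u,\alpha):\pi_{uv}(\alpha)\in\Omega\}\cup\{(v,\beta):\beta\notin\Omega\}.
\]
Pad it with new vertices to size $r=2|\Sigma|+1$. Padding makes these hyperedges distinct and does not change the size of a smallest cover. Their number is $\Delta\tau$, with $\Delta=D2^{|\Sigma|-1}$.

A labelling that satisfies all edges gives a cover of size $\tau$. Conversely, a cover of size at most $12\tau$ gives lists of labels $\Lambda_u$ such that $|\Lambda_u|+|\Lambda_v|\le48$ for at least half of the edges. Taking $\Omega=\Lambda_v$ shows that $\pi_{uv}(\Lambda_u)$ meets $\Lambda_v$. Random labels from the lists therefore satisfy, on average, a fraction at least $\frac12\cdot24^{-2}=1/1152$ of the edges.
\end{proof}

\begin{theorem}\label{thm:main}
There are a constant $\eta>0$ and a randomized polynomial-time algorithm that maps a Boolean formula to an odd integer $N$, with $n$ bits, and an integer $s$, such that:
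\begin{enumerate}
\item if the formula is satisfiable, then $N$ always has an elementary program of length at most $s$;
\item if it is not, then with probability at least $3/4$, no program of length at most $(1+\eta)s$ with shifts at most $n^{1+\eta}$ computes $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a hypergraph as in Lemma~\ref{lem:cover}, with edge set $E$. Let $T=3\Delta$, let $\delta$ be given by Lemma~\ref{lem:key}, and put $R=\lceil4/\delta\rceil$ and $\varepsilon=1/(R\Delta)$. Fix a suitable $A$. All of these are absolute constants.

Choose a prime $q$ of polynomial size that exceeds the number of vertices, $r\Delta$, and a large constant. Identify the vertices with distinct elements of $\mathbb F_q$. Let $\mathcal P$ be the set of the $q^r$ polynomials of degree less than $r$ over $\mathbb F_q$.

Introduce an \emph{atom} $\alpha_a$ for each $a\in\mathcal P$, and an atom $\beta_{v,\sigma}$ for each vertex $v$ and each $\sigma\in\mathbb F_q$. The atoms are distinct integers of the form $1+2^p$, where $p$ runs through the first primes $\ge5$. For $e\in E$ and $a\in\mathcal P$, put
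\[
\gamma_{e,a}=\alpha_a\prod_{v\in e}\beta_{v,a(v)} .
\]
Let $\gamma_1,\dots,\gamma_m$ list each of these integers $R$ times. With $y=\tau q^r$ we have $m=R\Delta y$ and $\varepsilon m=y$. There are at most $2q^r\le m$ atoms, so $\gamma_k<2^{m^2}$. The algorithm outputs the random integer~\eqref{eq:N}, which has polynomially many bits, together with $s=M+3y$.

\medskip
Suppose that there is a cover $C$ of size at most $\tau$, and choose $v_e\in C\cap e$ for each edge $e$. Multiplying a value by $1+2^c$ takes one elementary step. We compute $N$ as follows.
\begin{itemize}
\item Compute $\alpha_a$ and $\alpha_a\beta_{v,a(v)}$ for all $a\in\mathcal P$ and $v\in C$. This takes at most $(\tau+1)q^r$ steps.
\item For each block $k$, with $\gamma_k=\gamma_{e,a}$, multiply $\alpha_a\beta_{v_e,a(v_e)}$ by the $T$ factors $1+2^{c_{k,l}}$. This takes $Tm$ steps.
\item Group the blocks according to $e$ and the values of $a$ on $e\setminus\{v_e\}$. In each of the $|E|q^{r-1}$ groups, add the values just obtained, shifted by the $b_k$, and multiply the sum by the $r-1$ missing atoms. Then add all the groups to $1$. This takes $m+(r-1)|E|q^{r-1}$ steps.
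\end{itemize}
In the last stage, the two summands of each of the $m$ additions have different valuations, because the $b_k$ are distinct and positive. Storing only odd parts therefore gives an elementary program. Since $q>r\Delta$, its length is at most $M+3y$.

\medskip
Conversely, suppose that $N$ is shift-generic and has a program of length at most $M+4y$ with shifts at most $m^2L$. As $4y\le\delta m$, Lemma~\ref{lem:key} gives a set $\cD$ with $|\cD|\le10y+2\le11y$. For all but $3m/(TR)=y$ pairs $(e,a)$, we have $\gamma_{e,a}^\circ=dd'$ with $d,d'\in\cD$.

Say that the atom $1+2^p$ \emph{occurs} in $d$ if $\gcd(d,Q_p)>1$. By Fact~\ref{fact:Q}, each atom of $\gamma_{e,a}$ occurs in $d$ or in $d'$, and no other atom occurs in either. To each $d\in\cD$ we attach at most one pair $(v,a)$.
\begin{itemize}
\item If $\alpha_a$ is the only $\alpha$-atom occurring in $d$, and some $\beta$-atom occurs in $d$, choose one such atom $\beta_{v,\sigma}$ and attach $(v,a)$.
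\item If the atoms occurring in $d$ are exactly the $\beta_{v,a(v)}$ with $v\in e$, for some $(e,a)$, choose $v\in e$ and attach $(v,a)$. Here $(e,a)$ is unique, since $a$ is determined by $r$ of its values.
\end{itemize}
If $\gamma^\circ_{e,a}=dd'$, one of these rules applies to $d$ or to $d'$, and it attaches a pair $(v,a)$ with $v\in e$. Add one such pair for each exceptional $(e,a)$. We obtain at most $12y=12\tau q^r$ pairs, and for every $a\in\mathcal P$ the vertices paired with $a$ form a cover. One of these covers has size at most $12\tau$.

Finally, $y/s$ is a positive constant and $n\le(m+1)2^{T+4}m^A$. For a small enough constant $\eta$ we thus have $(1+\eta)s\le M+4y$ and $n^{1+\eta}\le m^2L$. Since $N$ is shift-generic with probability at least $3/4$, the theorem follows.
\end{proof}

\begin{corollary}
\SCM\ is $\NP$-complete under randomized reductions. Unless $\NP=\ZPP$, no polynomial-time algorithm approximates the minimal length within a factor $1+\eta$.
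\end{corollary}

\begin{proof}
The binary expansion gives a program of length less than $n$. A program of this length with shifts at most $2n$ has values with $O(n^2)$ bits, so it can be checked in polynomial time. Hence \SCM\ is in $\NP$. After its unused steps are deleted, an elementary program for $N$ has values at most $N$ and shifts less than $n$. Hardness therefore follows from Theorem~\ref{thm:main}. The error is one-sided, so an approximation algorithm would give $\mathsf{coNP}\subseteq\mathsf{RP}$, and thus $\NP=\ZPP$.
\end{proof}

\begin{remark}
The same hardness holds for any class of programs that contains these elementary programs and has shifts at most $n^{1+o(1)}$. This includes the usual model with odd intermediate values below $2^{n+O(1)}$. It also includes the model with additions and left shifts only, where no bound on the shifts has to be imposed.
\end{remark}

\section{Programs for shift-generic integers}\label{sec:structure}

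We now prove Lemma~\ref{lem:key}. Implied constants depend only on $T$, and not on $\varepsilon$ or $A$. Put
\[
s=M+t,\qquad w=t+\varepsilon m,\qquad \lambda=\log L=A\log m .
\]
A \emph{word} is an integer of absolute value at most $m^4L$. It takes $\lambda+O(\log m)$ bits to write one.

\begin{fact}\label{fact:count}
If $N$ can be computed from $\rho$ words and $O(m\log m)$ further bits, then $\rho\ge s-w$.
\end{fact}

Indeed, for $\rho\le s$, shift-genericity gives $\rho\lambda\ge M\lambda-O(m\log m)$. Thus $\rho\ge M-O(m/A)\ge M-\varepsilon m$ when $A$ is large. We apply this only to a fixed finite list of decoding algorithms, so $A$ can be chosen once for all of them. Combinatorial information, such as a graph with $O(m)$ arcs or an ordering of its arcs, always fits into the $O(m\log m)$ further bits.

\subsection{Networks and stable sets of arcs}

View the program as an acyclic directed multigraph, with one node for each $v_i$ and two arcs entering each node other than $v_0$. We call $v_0$ the source and the last node the sink. An arc $e$ has a tail $e^-$, a head $e^+$, and a weight $\omega_e=\pm2^{g_e}$. We call $g_e$ its \emph{exponent}. Let $P(x,y)$ be the sum, over all paths from $x$ to $y$, of the product of the weights, with $P(x,x)=1$. Put
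\[
V_x=P(\text{source},x),\qquad U_x=P(x,\text{sink}).
\]
The \emph{value} $P(\text{source},\text{sink})$ of the network is $N$.

Deleting a node $x$ changes the value by $V_xU_x$. By deleting nodes repeatedly, we may assume that all $V_x$ and $U_x$ are nonzero. There are at most $s+1$ nodes, and each has at most two entering arcs. Hence at most $s$ arcs lie outside any spanning tree.

To \emph{rescale} at a node is to multiply the weights of its entering arcs by some $2^a$ and those of its leaving arcs by $2^{-a}$. This multiplies each $P(x,y)$ by a power of two. As $N$ is odd, it can still be read off from the value. We can rescale so that the arcs of a given spanning tree have exponent $0$, or so that all $V_x$ are odd integers. In both cases the exponents and the valuations of all $V_x$ and $U_x$ are $O(m^3L)$, so they are words.

For each node other than the source, select an entering arc $e$ that minimizes $\nu(\omega_eV_{e^-})$. The selected arcs form a spanning tree $\cT$. Let $B=3m^2$, and call a node \emph{crowded} if $\nu(\omega_eV_{e^-})$ and $\nu(\omega_fV_{f^-})$ differ by less than $B$ for two distinct entering arcs $e,f$.

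\begin{lemma}\label{lem:crowded}
At most $w$ nodes are crowded. Up to sign, the integers $\odd(V_x)$ take at most $w+1$ values modulo $2^B$.
\end{lemma}

\begin{proof}
Give the arcs of $\cT$ exponent $0$. Describe the other exponents node by node, in topological order. At a crowded node, one of $e,f$ lies outside $\cT$. Its exponent can be computed from the exponent of the other, the earlier values, and $O(\log m)$ bits. Each crowded node thus saves one word, and Fact~\ref{fact:count} gives the first claim.

If $x$ is neither crowded nor the source, and $e$ is its selected arc, then
\begin{equation}\label{eq:uncrowded}
\nu(V_x)=\nu(\omega_eV_{e^-})\qquad\text{and}\qquad\odd(V_x)\equiv\pm\odd(V_{e^-})\pmod{2^B}.
\end{equation}
This gives the second claim.
\end{proof}

To \emph{mark} a set $J$ of arcs is to multiply each weight $\omega_j$, for $j\in J$, by an indeterminate $X_j$. Then $V_x$ and $U_x$ become multilinear polynomials $V_x(X)$ and $U_x(X)$, and we recover the original values at $X=\one$. For $S\subseteq J$, write $X^S=\prod_{j\in S}X_j$ and $g(S)=\sum_{j\in S}g_j$. The coefficient of $X^S$ is $2^{g(S)}$ times a quantity that does not depend on the exponents in $J$.

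\begin{definition}
The set $J$ is \emph{forward stable} if, in every $V_x(X)$, the constant term has smaller valuation than all other coefficients. It is \emph{backward stable} if the same holds for every $U_x(X)$.
\end{definition}

For a single polynomial, this property survives setting a variable equal to $1$. So stability passes to subsets. It is also invariant under rescaling.

\begin{lemma}\label{lem:stable}
A forward stable set $I$ can be obtained by removing at most $3w$ arcs from the complement of $\cT$.
\end{lemma}

\begin{proof}
Give the arcs of $\cT$ exponent $0$, and let $J$ be initially the complement of $\cT$. We treat the nodes in topological order and remove arcs from $J$ as we go. At the same time we write a description of the network, which at any moment determines the exponents outside $J$.

Suppose that the constant term dominates at all nodes before $x$. Let $P_0$ denote path sums that avoid $J$. Splitting paths at their last marked arc gives
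\[
V_x(X)=V_x(0)+\sum_{j\in J}V_{j^-}(X)\,\omega_jX_j\,P_0(j^+,x).
\]
Different summands have no monomial in common. In the summand for $j$, if it is nonzero, the coefficient of $X_j$ is the only one of least valuation. Call this valuation $\mu_j$, and put $\mu_0=\nu(V_x(0))$. Both $\mu_0$ and $\mu_j-g_j$ are determined by the exponents outside $J$. Consider the minimum of $\mu_0$ and the $\mu_j$, which is finite.
\begin{enumerate}
\item[(a)] If it is attained only by $\mu_0$, we move on to the next node.
\item[(b)] If it is attained at least twice, choose two minimizers and remove the corresponding one or two arcs from $J$. The tie determines one of their exponents, and we write down the other, if any. Then we examine $x$ again.
\item[(c)] If it is attained only by one $\mu_j$, we remove $j$ and write down $g_j$. The constant term of $V_x(X)$ now dominates, and we move on.
\end{enumerate}
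When $x$ is first examined, no arc entering $x$ has been removed. So $V_x(0)=\omega_eV_{e^-}(0)$, where $e$ is the selected arc of $x$. By the choice of $e$, no coefficient of $V_x(X)$ has smaller valuation. Hence a step (c) is always preceded by a step (b) at the same node, and the number of removed arcs is at most three times the number of steps (b).

At the end we write down the remaining exponents. Each step (b) has saved one word, so there are at most $w$ such steps.
\end{proof}

Reversing all arcs preserves the value and exchanges $V$ with $U$. The last two proofs use only the total number of arcs outside a spanning tree, and not the in-degrees. So they also apply to the reversed network. This gives a spanning tree $\cT'$ of selected leaving arcs, at most $w$ \emph{backward crowded} nodes, and a backward stable set $I'$ that omits at most $3w$ arcs outside $\cT'$. It also shows that the $\odd(U_x)$ take at most $w+1$ values modulo $2^B$, up to sign.

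\subsection{Matching arcs with positions}

For the rest of the proof, rescale so that all $V_x$ are odd integers. The value is still $N$. When $I$ is marked, stability gives
\begin{equation}\label{eq:parity}
V_x(X)\in1+2\Z[X]\qquad\text{for every node }x .
\end{equation}
In particular $g_j\ge1$ for $j\in I$, because $\omega_jV_{j^-}(0)$ is a coefficient of $V_{j^+}(X)$.

The exponents outside $I$ are determined by at most $3w$ words. Indeed, the exponents of the arcs removed in Lemma~\ref{lem:stable}, in the scaling used there, determine the valuations $\nu(V_x(0))=\nu(V_x)$, and hence the new scaling.

The \emph{height} of a node $x$ is $\nu(U_x)$. The height of an arc $e$ is $h_e=g_e+\nu(U_{e^+})$. For an integer $\theta$, let $I_\theta=\{j\in I:h_j\ge\theta\}$. A superscript $\theta$ indicates a quantity computed after deleting the arcs of $I_\theta$. Thus $N^\theta$ is the value of the truncated network. By~\eqref{eq:parity}, every $V_x^\theta$ is odd.

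\begin{lemma}\label{lem:truncate}
\begin{enumerate}
\item[(i)] The difference $N-N^\theta$ is a sum of terms indexed by $j\in I_\theta$, and the term for $j$ has valuation $h_j$.
\item[(ii)] For every $i\in I$, we have $\omega_iU_{i^+}\equiv\omega_iU^\theta_{i^+}\pmod{2^{\theta+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting paths at their first arc in $I_\theta$ gives
\[
N-N^\theta=\sum_{j\in I_\theta}V^\theta_{j^-}\,\omega_jU_{j^+},\qquad
\omega_i\bigl(U_{i^+}-U^\theta_{i^+}\bigr)=\sum_{j\in I_\theta}\omega_iP^\theta(i^+,j^-)\,\omega_jU_{j^+}.
\]
The first formula proves (i). For (ii), note that $V^\theta_{i^-}\omega_iP^\theta(i^+,j^-)$ is a value of $\partial V_{j^-}/\partial X_i$ at a point with coordinates in $\{0,1\}$. It is even by~\eqref{eq:parity}, so $\omega_iP^\theta(i^+,j^-)$ is even.
\end{proof}

Taking $\theta=h_i$ in (ii) gives the following fact.

\begin{fact}\label{fact:convert}
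For $i\in I$, the difference $h_i-g_i$ can be computed from the exponents outside $I$ and the exponents of the arcs of $I$ of smaller height.
\end{fact}

\begin{lemma}\label{lem:match}
At least $s-8w$ positions are heights of arcs of $I$.
\end{lemma}

\begin{proof}
Let $a$ be the number of such positions. Let $a'$ be the number of integers that are not positions and are the height of at least two arcs of $I$. Then $a+2a'\le|I|\le s$.

We describe $N$ by giving the exponents outside $I$, the relative order of all heights and positions, and these $a+a'$ integers. The decoder recovers the heights of the arcs of $I$ and the positions in increasing order, and stops at the last position. By Fact~\ref{fact:convert} it recovers the exponents as well, so it knows $N^\theta$ when it reaches $\theta$. Two kinds of values $\theta$ were not written down.
\begin{itemize}
\item Suppose that $\theta$ is a position but not the height of an arc of $I$. Then $\nu(N-N^\theta)>\theta$ by Lemma~\ref{lem:truncate}(i). So $\theta=\nu(N^\theta-N_{<\theta})$ by~\eqref{eq:next}.
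\item Suppose that $\theta$ is not a position and is the height of exactly one arc of $I$. Then $\nu(N-N^\theta)=\theta$. If $p$ is the first position above $\theta$, it follows that $\theta=\nu(N_{<p}-N^\theta)$.
\end{itemize}
In both cases the decoder can compute $\theta$. Fact~\ref{fact:count} gives $3w+a+a'\ge s-w$. Together with $a+2a'\le s$, this yields $a'\le4w$ and $a\ge s-8w$.
\end{proof}

Call block $k$ \emph{good} if exactly $T+1$ arcs of $I$ have their height in $[k\Theta,(k+1)\Theta)$, and these heights are the positions of the block. We denote these arcs by $j_0,\dots,j_T$, in order of increasing height. Since $M\le s$ and $|I|\le s$, Lemma~\ref{lem:match} shows that all but $16w$ blocks are good, and that all but $O(w)$ arcs of $I$ belong to good blocks.

The \emph{frame} consists of the following data:
\begin{itemize}
\item the graph, the signs, the set $I$, and the relative order of the heights, the positions and the integers $k\Theta$;
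\item the exponents of all arcs that do not belong to good blocks;
\item the positions of all blocks that are not good.
\end{itemize}
It can be described with $O(w)$ words and $O(m\log m)$ bits. The \emph{past} of a good block consists of the frame and the exponents of the arcs of all earlier good blocks. By Fact~\ref{fact:convert}, the past determines the positions of all earlier blocks.

A good block is \emph{regular} if the list of its exponents satisfies
\[
K(g_{j_0},\dots,g_{j_T}\mid\text{past})\ge(T+\tfrac12)\lambda .
\]

\begin{lemma}\label{lem:regular}
All but $O(w)$ blocks are regular.
\end{lemma}

\begin{proof}
Describe the frame, and then the exponents of each good block given its past. If $u$ good blocks are not regular, this gives
\[
K(N)\le M\lambda-u\lambda/2+O(w\lambda)+O(m\log m).
\]
As $N$ is shift-generic, $u=O(w+m/A)=O(w)$.
\end{proof}

When we work in a fixed regular block, we abbreviate $g_{j_l}$, $h_{j_l}$, $X_{j_l}$ and $c_{k,l}$ to $g_l$, $h_l$, $X_l$ and $c_l$. A quantity is \emph{known} if it is computed from the past and $O(\log m)$ further bits. For large $A$, regularity has the following two consequences.
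\begin{enumerate}
\item[(R1)] No $g_l$ can be computed from the past, the other $T$ exponents, and $O(\log m)$ bits.
\item[(R2)] Let $\kappa,\kappa'$ be known and nonzero, and let $\phi\ne\phi'$ be linear forms with integer coefficients of size $O(1)$. Then $\kappa2^{\phi(g_0,\dots,g_T)}$ and $\kappa'2^{\phi'(g_0,\dots,g_T)}$ have different valuations.
\end{enumerate}
The first holds because $T\lambda+O(\log m)<(T+\frac12)\lambda$, and the second follows from the first.

\subsection{Arcs that are stable in both directions}

The products in~\eqref{eq:N} are used in the next lemma.

\begin{lemma}\label{lem:local}
In a regular block, $h_0-g_0$ is known. For each $l\ge1$, either $h_l-g_l-g_0$ or $h_l-g_l$ is known, and the first alternative holds for at least $T-1$ values of $l$.
\end{lemma}

\begin{proof}
Let $k$ be the block and let $\theta=(k+1)\Theta$. Delete $I_\theta$ and mark $j_0,\dots,j_T$. The value of the network becomes a polynomial
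\[
\Phi(X)=\sum_{S\subseteq\{0,\dots,T\}}\kappa_S2^{g(S)}X^S,
\]
where the $\kappa_S$ are known. By (R2), its nonzero coefficients have distinct valuations.

By Lemma~\ref{lem:truncate}(ii), the number $\frac{\partial\Phi}{\partial X_l}(\one)=V^\theta_{j_l^-}\omega_{j_l}U^\theta_{j_l^+}$ has valuation $h_l$. So $h_l$ is the least valuation of the coefficient of a monomial containing $X_l$. Say that
\begin{equation}\label{eq:hl}
h_l=g(S_l)+\nu(\kappa_{S_l}),\qquad l\in S_l .
\end{equation}
If $l'\in S_l$, then $h_{l'}\le h_l$, so $l'\le l$. In particular $S_0=\{0\}$, and the linear forms $g(S_0),\dots,g(S_T)$ are linearly independent.

By Lemma~\ref{lem:truncate}(i) and~\eqref{eq:N},
\[
\Phi(\one)-N_{<b_k}-\sum_{H\subseteq\{1,\dots,T\}}\gamma_k\,2^{h_0+\sum_{l\in H}(h_l-h_0)}\equiv0\pmod{2^\theta}.
\]
After expanding $\Phi(\one)$ and substituting~\eqref{eq:hl}, every term is a known quantity times $2^{\phi(g_0,\dots,g_T)}$, for some linear form $\phi$. Collect the terms with the same form. By (R2), the nonzero collected terms have distinct valuations, so each of them has valuation at least $\theta$.

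Different sets $H$ give different forms, and the term for $H$ has valuation less than $\theta$. Its form must therefore be one of the forms $g(S)$, where $S$ may be empty. For $H=\{l,l'\}$, this says that $g(S_l)+g(S_{l'})-g_0$ has all its coefficients in $\{0,1\}$. Hence $S_l\cap S_{l'}\subseteq\{0\}$ and $0\in S_l\cup S_{l'}$ for all distinct $l,l'\ge1$.

Since $l'\in S_{l'}$, we conclude that $S_l\subseteq\{0,l\}$ for all $l$, and that $0\notin S_l$ for at most one $l$. The lemma now follows from~\eqref{eq:hl}.
\end{proof}

\begin{lemma}\label{lem:both}
All but $2m/T+O(w)$ blocks are regular and have one of their arcs $j_1,\dots,j_T$ in $I'$.
\end{lemma}

\begin{proof}
Consider a regular block and an index $l\ge1$ for which $h_l-g_l-g_0$ is known. The node $j_l^+$ has height $h_l-g_l$, which is $g_0$ plus a known quantity. We claim that this height is not an inner position. It is less than $h_l$, so it is not a position of a later block. The positions of earlier blocks are known, and by Lemma~\ref{lem:local} each inner position $h_{l'}$ of the present block involves $g_{l'}$. Equality with any of these would contradict (R1).

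Distinct arcs of $I$ have distinct heads, since at most two arcs enter a node and one of them is in $\cT$. We have thus found $(T-1)(m-O(w))$ nodes whose height is not an inner position. There are at most $(T+1)m+t+1$ nodes in total. So at most $2m+O(w)$ nodes have an inner position as their height.

Now take a regular block with none of $j_1,\dots,j_T$ in $I'$. After discarding at most $4w$ such blocks, we may assume that all these arcs belong to $\cT'$ and that their tails are not backward crowded. By the reversed form of~\eqref{eq:uncrowded}, the tail of $j_l$ then has height $h_l$. Each remaining block therefore accounts for $T$ of the $2m+O(w)$ nodes above, and different blocks account for different nodes.
\end{proof}

\subsection{From the numerical equation to a factorization}

In each block given by Lemma~\ref{lem:both}, choose one arc $j_i\in I'$ with $i\ge1$. The set $J$ of chosen arcs is both forward and backward stable.

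\begin{lemma}\label{lem:formal}
For all but $O(w)$ arcs $j\in J$, if $j$ is the arc $j_i$ of block $k$, then
\begin{equation}\label{eq:exact}
V_{j^-}\,\omega_j\,U_{j^+}=\gamma_k\,2^{b_k+c_{k,i}}\prod_{l\ne i}\bigl(1+2^{c_{k,l}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Mark $J$, and let $F(X)$ be the value of the network. Let $G(X)$ be obtained from~\eqref{eq:N} by replacing $2^{c_{k,i}}$ with $2^{c_{k,i}}X_j$ whenever $j\in J$ is the arc $j_i$ of block $k$. The polynomial $G$ has degree at most one, and $F(\one)=G(\one)=N$.

Begin a description of $N$ with the frame and the exponents of the arcs of $I\setminus J$. This takes at most $s-|J|+O(w)$ words. It determines every $U_x(0)$ and hence, by backward stability, the height of every node. So it determines all positions except the heights $h_j$ with $j\in J$, and it determines $h_j-g_j$ for these. Consequently, the coefficient of each monomial $X^S$ in $F-G$ is $2^{g(S)}$ times a quantity that has already been described.

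Suppose that $F\ne G$. Since $F-G$ vanishes at $\one$, two distinct monomials $X^S$ and $X^{S'}$ have coefficients of least valuation. We claim that $|S|,|S'|\le2$.

Assume that $|S|\ge3$. The coefficient of $X^S$ comes from $F$, so the arcs of $S$ lie on a path. Let $j,j'$ be the first two of them. For some $C\ne0$, the coefficient of $X^S$ in $F$ is $C$ times the coefficient of $X_j$ in $V_{j'^-}(X)$, while the coefficient of $X^{S\setminus\{j\}}$ is $C\,V_{j'^-}(0)$. By forward stability, the latter has smaller valuation. It is also a coefficient of $F-G$, because $|S\setminus\{j\}|\ge2$. This contradiction proves the claim.

The equality of the two valuations determines one exponent of $S\cup S'$ in terms of the others. Add the others to the description, and remove $S\cup S'$ from $J$ by setting the corresponding variables to $1$. We have removed at most four arcs and saved one word. The smaller set $J$ is still stable in both directions, so we can repeat this step until $F=G$. We then write down the remaining exponents.

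By Fact~\ref{fact:count}, there were only $O(w)$ steps. For each surviving arc $j$, differentiating the identity $F=G$ with respect to $X_j$ and evaluating at $\one$ gives~\eqref{eq:exact}.
\end{proof}

It remains to separate $\gamma_k$ from the random factors in~\eqref{eq:exact}.

\begin{lemma}\label{lem:split}
Let $j=j_i$ be an arc of a regular block $k$ that satisfies~\eqref{eq:exact}. Put $V=V_{j^-}$ and $U=\odd(U_{j^+})$. Then for each $l\in\{1,\dots,T\}\setminus\{i\}$, the integer $Q_{c_l}$ divides $U$ or $V$.
\end{lemma}

\begin{proof}
Let $\theta=(k+1)\Theta$. By~\eqref{eq:exact},
\begin{equation}\label{eq:UV}
|UV|=3^{T-1}\gamma_k\prod_{l\ne i}Q_{c_l}<2^{2^{T+1}L}.
\end{equation}
Since $\theta-h_j\ge2^{T+3}L$, the integers $U$ and $V$ are determined by their residues modulo $2^{\theta-h_j}$. We claim that
\begin{equation}\label{eq:residues}
U\equiv\odd(U^\theta_{j^+}),\qquad V\equiv V^\theta_{j^-}\pmod{2^{\theta-h_j}}.
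\end{equation}

The first congruence follows from Lemma~\ref{lem:truncate}(ii). For the second, split paths at their last arc in $I_\theta$:
\[
V-V^\theta_{j^-}=\sum_{e\in I_\theta}V_{e^-}\,\omega_eP^\theta(e^+,j^-).
\]
Fix $e\in I_\theta$. By Lemma~\ref{lem:truncate}(ii), $\omega_eU^\theta_{e^+}$ has valuation at least $\theta$. When $j_0,\dots,j_T$ are marked, the nonzero coefficients of $U^\theta_{e^+}(X)$ have distinct valuations, by (R2). So every coefficient of $\omega_eU^\theta_{e^+}(X)$ has valuation at least $\theta$. The coefficients of the monomials containing $X_i$ add up to
\[
\omega_eP^\theta(e^+,j^-)\cdot\omega_jU^\theta_{j^+},
\]
and the second factor has valuation $h_j$. Therefore $\omega_eP^\theta(e^+,j^-)$ has valuation at least $\theta-h_j$. This proves~\eqref{eq:residues}.

Now fix $l\ne i$ with $l\ge1$. The network is acyclic, so $j_l$ cannot lie both on a path ending at $j^-$ and on a path starting at $j^+$. By~\eqref{eq:residues}, one of $U$ and $V$, say $Z$, can be computed from the past and the $T$ exponents other than $g_l$.

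Suppose that $\gcd(Z,Q_{c_l})>1$. By~\eqref{eq:UV} and Fact~\ref{fact:Q}, there are at most $T+m^2$ primes $c\ge5$ with $\gcd(Z,Q_c)>1$. So $c_l$ can be computed from $Z$ and $O(\log m)$ bits. As $c_l=h_l-h_0$, Lemma~\ref{lem:local} then gives $g_l$. This contradicts (R1). Hence $Q_{c_l}$ is prime to $Z$, and it divides the other one of $U$ and $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Lemmas~\ref{lem:both} and~\ref{lem:formal}, Lemma~\ref{lem:split} applies to all but $2m/T+O(w)$ blocks. Since $w\le2\delta m$, this number is at most $3m/T$ if $\delta$ is small enough in terms of $T$.

Consider a block $k$ to which the lemma applies. The $Q_{c_l}$ are pairwise coprime, so~\eqref{eq:UV} gives a partition of $\{1,\dots,T\}\setminus\{i\}$ into two sets $H,H'$ with
\[
V=\pm d\prod_{l\in H}Q_{c_l},\qquad U=\pm d'\prod_{l\in H'}Q_{c_l},\qquad dd'=3^{T-1}\gamma_k,
\]
where $d,d'$ are positive integers. In particular $\gamma_k^\circ=d^\circ d'^\circ$. Let $\cD$ be the set of all the integers $d^\circ$ and $d'^\circ$ obtained in this way.

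Since $c_l>L\ge B$, we have $3Q_{c_l}\equiv1\pmod{2^B}$, and so $3^{|H|}V\equiv\pm d\pmod{2^B}$. Suppose that two blocks, with data $(V_1,d_1,H_1)$ and $(V_2,d_2,H_2)$, satisfy $V_1\equiv\pm V_2\pmod{2^B}$. Then
\[
3^{|H_2|}d_1\equiv\pm3^{|H_1|}d_2\pmod{2^B}.
\]
Both sides have absolute value less than $3^{2T}2^{m^2}<2^{B-1}$. So they are equal, and $d_1^\circ=d_2^\circ$. By Lemma~\ref{lem:crowded}, $d^\circ$ takes at most $w+1$ values. The reversed form of that lemma gives the same bound for $d'^\circ$. Thus $|\cD|\le2(w+1)=2(t+\varepsilon m+1)$.
\end{proof}

\end{document}
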